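\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\realpart}{Re}
\DeclareMathOperator{\imagpart}{Im}

\begin{document}
\title{$L^2$-decay for weakly dissipative derivative nonlinear
Schr\"odinger equations via the local mass identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\ We give a short proof of the theorem of Li, Nishii,
Sagawa and Sunagawa on the logarithmic $L^2$-decay of small solutions to
one-dimensional cubic derivative Schr\"odinger equations with weak
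dissipation. One identity for the mass density yields both the dispersive
estimate and the sharp rate $(\log t)^{-1/4}$. No asymptotic profile is used,
and all the global bounds that we need are proved.

\section{Introduction and the main result}\label{sec_intro}

This note concerns small solutions $u:[0,\infty)\times\R\to\C$ of
\begin{align}
 \left\{\begin{array}{cl}
  i\pa_t u+\frac12\pa_x^2u=N(u,u_x), & t>0,\ x\in\R,\\
  u(0,x)=\varphi(x), & x\in\R,
 \end{array}\right.
 \label{nls}
\end{align}
where $N$ is a complex homogeneous polynomial of degree three in
$(u,\cc u,u_x,\cc{u_x})$. The size of the data is
\[
 \eps=\|\varphi\|_{H^3\cap H^{2,1}}
 =\|\varphi\|_{H^3}+\|(1+x^2)^{1/2}\varphi\|_{H^2},
\]
with $H^k$ the usual Sobolev space. We require that the monomials $u^3$,
$u\cc u^2$ and $\cc u^3$ be absent from $N$, that is,
\begin{align}
 N(e^{i\theta},0)=e^{i\theta}N(1,0),\qquad\theta\in\R.
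 \label{weak_gi}
\end{align}
The long-range effect of $N$ is then described by the polynomial
\[
 \nu(\xi)=\frac1{2\pi i}\oint_{|z|=1}N(z,i\xi z)\frac{dz}{z^2},
 \qquad\xi\in\R.
\]
The results closest to our subject are the following (see \cite{Survey} for a
survey).
\begin{itemize}
\item[{\bf (i)}]
Small solutions are global if
\begin{align}
 \imagpart\nu(\xi)\le0\quad\mbox{for all }\xi\in\R;
 \tag{${\bf A}$}
\end{align}
see \cite{HN2}, \cite{HNS}, \cite{SagSu}. In general their $L^2$-norm does not
tend to zero if
\begin{align}
 \imagpart\nu(\xi)=0\quad\mbox{for all }\xi\in\R.
 \tag{${\bf A}_0$}
\end{align}
\item[{\bf (ii)}]
When $({\bf A})$ holds and $({\bf A}_0)$ fails, Li, Nishii, Sagawa and Sunagawa
\cite[Theorem~1.1]{LNSS} proved that
$\|u(t)\|_{L^2}\le C_\delta\,\eps(1+\eps^2\log(t+2))^{-1/4+\delta}$ for every
$\delta>0$.
\item[{\bf (iii)}]
In the least dissipative case, where $\imagpart\nu$ has a double zero $\xi_0$,
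the same authors \cite{LNSS2} removed $\delta$ and showed that the exponent
$1/4$ is optimal. Li, Sagawa, Sunagawa and Washio \cite{LSSW} recently found
that the decay is faster when $\hat\varphi(\xi_0)=0$.
\end{itemize}

The proofs in \cite{LNSS} and \cite{LNSS2} study the Fourier transform $\alpha$
of $e^{-it\pa_x^2/2}u$, following Hayashi--Naumkin \cite{HN1}. They start from
two results of earlier papers: global a priori bounds, and an asymptotic
expansion of $\pa_t\alpha$. Three oscillating terms in that expansion are
removed by a correction of $\alpha$. The resulting profile equation is analysed
for each frequency, by Matsumura's lemma in \cite{LNSS} and by the construction
of an asymptotic solution in \cite{LNSS2}. The outcome is then integrated over
the frequencies.

Our purpose is to show that the expansion, the corrected profile and the
profile equation can all be dropped, both from the decay argument and from the
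a priori bounds behind it. We prove the following statement, which contains
{\bf (ii)} and the upper bound in {\bf (iii)}.

\begin{thm}\label{thm_main}
Let $N$ satisfy \eqref{weak_gi} and $({\bf A})$, but not $({\bf A}_0)$. There
are constants $\eps_0,C>0$, depending only on $N$, such that for
$\eps\le\eps_0$ the problem \eqref{nls} has a unique solution
$u\in C([0,\infty);H^3\cap H^{2,1})$, and
\[
 \|u(t)\|_{L^2}\le\frac{C\eps}{(1+\eps^2\log(t+2))^{1/4}},\qquad t\ge0.
\]
\end{thm}

\begin{rmk}
The proof works with $|u|^2$ in place of $\alpha$. In the equation for $|u|^2$,
up to small errors, the gauge-invariant part of $N$ has a sign and the rest of
$N$ is an $x$-derivative. The same is true for $|u_x|^2$ and $|u_{xx}|^2$; see
\eqref{mass}. Integrating this identity against a bump function gives the
dispersive estimate. Integrating it over $\R$ gives one scalar differential
inequality, from which the theorem follows. We quote only local existence and
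a linear energy inequality. Neither involves \eqref{weak_gi} or $({\bf A})$,
and both also underlie the a priori bounds quoted in \cite{LNSS} and
\cite{LNSS2}.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. Moving derivatives between factors by means
of $x+it\pa_x$ goes back to the null gauge forms (see \cite{KT}).
Lemma~\ref{lem_alg}~(a) and the energy estimates of Step~3 are those of
Hayashi--Naumkin \cite{HN2}, as presented in \cite{SagSu}. Averaging along rays
on the scale $\sqrt t$ is taken from the wave packet method of Ifrim--Tataru
\cite{IT1}, who also use mass identities with quartic fluxes in \cite{IT2}.
For power nonlinearities, deriving decay from a differential inequality for the
mass is a known technique; see \cite{KMS} and its references. Our contribution
is the identity \eqref{mass} for the present class of $N$, and its use in
Step~2 and in the final step.
\end{rmk}

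\section{Proof}\label{sec_proof}

We translate time so that $u(1)=\varphi$, and work on $t\ge1$. We may assume
$\eps>0$. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $C$, $c$ for
positive constants depending only on $N$. Put
\[
 D=-i\pa_x,\qquad \op L=i\pa_t+\tfrac12\pa_x^2,\qquad
 \op J=x-tD,\qquad u_k=D^ku,
\]
and recall that $[\op L,\op J]=0$ and $[\pa_x,\op J]=1$. The two quoted facts
are as follows.

\begin{lem}[local existence; see {\cite[Lemma~5.1]{SagSu}} and the references
there]\label{lem_local}
For any cubic $N$ and any data in $H^3\cap H^{2,1}$ at time $t_0$, the equation
$\op Lu=N$ has a unique solution in $C([t_0,t_0+T_0);H^3\cap H^{2,1})$, where
$T_0>0$ depends only on $N$ and on a bound for the $H^3$-norm of the data.
\end{lem}

\begin{lem}[Hayashi--Naumkin--Pipolo \cite{HNP}]\label{lem_lin}
Let $q_1,q_2$ be homogeneous quadratic polynomials in
$(\psi,\cc\psi,\psi_x,\cc{\psi_x})$, where
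$\psi\in C([1,T];H^3)\cap C^1([1,T];H^1)$ and $\|\psi(t)\|_{H^2}\le c_*$. If
$v,g\in C([1,T];L^2)$ satisfy $\op Lv=q_1v_x+q_2\cc{v_x}+g$, then
\[
 \|v(t)\|^2\le C_*\|v(1)\|^2
 +C_*\int_1^t\bigl(B\|v\|^2+\|g\|\,\|v\|\bigr)\,d\tau
\]
with $B=\|\psi\|_{W^{2,\infty}}^2+\|\psi\|_{H^1}\|\op L\psi\|_{H^1}$. Here
$c_*,C_*>0$ depend only on the coefficients of $q_1,q_2$.
\end{lem}

This form of the inequality is obtained by adding Lemmas~3.2 and 3.3 of
\cite{SagSu}, with their free parameter fixed large, and integrating in time.
It extends from smooth functions to the class above by Friedrichs' mollifier
lemma.

The proof has four steps. Step~1 is algebraic. Steps~2 and 3 establish the
global bounds, which \cite{LNSS} and \cite{LNSS2} take from earlier work. The
final step gives the decay.

\medskip
\noindent\underline{\bf Step 1:}\
We first derive the mass identity. By assumption, $p=-\imagpart\nu$ is a
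non-negative, non-zero polynomial of degree at most three. Hence
\[
 p(\xi)=c_0(\xi-\xi_0)^2+c_1
 \quad\mbox{with}\quad\xi_0\in\R,\quad c_0,c_1\ge0,\quad c_0+c_1>0.
\]
Accordingly we set
\[
 P=c_0|u_1-\xi_0u|^2+c_1|u|^2\ge0.
\]
With the notation $f^+=f$, $f^-=\cc f$, the definitions of $\op J$ and $D$ read
\begin{align}
 u_{k+1}^\pm=\frac xt\,u_k^\pm-\frac1t(\op Ju_k)^\pm,\qquad
 D(u_k^\pm)=\pm u_{k+1}^\pm.
 \label{raise}
\end{align}
Let $\op R_{n,r}$ be the set of linear combinations, with constant
coefficients, of the products
\[
 t^{-1}(\op Ju_{j_1})^\pm u_{j_2}^\pm\cdots u_{j_n}^\pm,
 \qquad 0\le j_1,\dots,j_n\le r,
\]
where the signs are independent.

\begin{lem}\label{lem_alg}
The following decompositions hold, with coefficients depending only on $N$.
\begin{itemize}
\item[{\rm (a)}]
$N=G+DF+R$, where $G$ and $F$ are cubic forms in $u_0^\pm,u_1^\pm$, each
monomial of $G$ has exactly one conjugated factor, and $R\in\op R_{3,1}$.
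\item[{\rm (b)}]
$\imagpart(\cc{u_k}D^kN)=-P|u_k|^2+\pa_xQ_k+R_k$ for $k=0,1,2$, where $Q_k$ is
a real-valued quartic form in $u_0^\pm,u_1^\pm,u_2^\pm$, and
$R_k\in\op R_{4,2}$.
\end{itemize}
\end{lem}

\begin{proof}
Define the \emph{symbol} of a polynomial in the $u_j^\pm$ by substituting
$u_j=\xi^jz$, with $\xi\in\R$ and $|z|=1$. The monomial
$u_{j_1}^{\sigma_1}\cdots u_{j_n}^{\sigma_n}$ has the symbol $\xi^dz^m$, where
$d=\sum j_l$ and $m=\sum\sigma_l$. Applying $D$ multiplies this symbol by
$m\xi$. The symbol of $P$ is $p(\xi)$, and that of $N$ is
\begin{align}
 N(z,i\xi z)=\nu(\xi)z+\sum_{m\in\{3,-1,-3\}}\ \sum_{d=1}^3a_{m,d}\,\xi^dz^m.
 \label{symbol}
\end{align}
The sum has no terms with $d=0$ because of \eqref{weak_gi}.

Let $(n,r)=(3,1)$ or $(4,2)$. Call a form of degree $n$ \emph{admissible} if
each of its monomials has $d\le nr$ and all indices $j_l\le r$, except that one
index may equal $r+1$. We use two observations.

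First, \emph{admissible forms with the same symbol are congruent modulo
$\op R_{n,r}$.} Indeed, let $M$ be a monomial with all indices at most $r$. By
\eqref{raise}, raising one index of $M$ gives $(x/t)M$ modulo $\op R_{n,r}$,
whichever index is raised. Thus one unit can be transferred from one index to
another. If an admissible monomial has an index $r+1$, it also has an index
less than $r$, since $d\le nr$; so one transfer brings all indices into
$\{0,\dots,r\}$. Further transfers lead to any other choice of indices in this
range with sum $d$. Since $n$ and $m$ determine the signs up to order, the
claim follows.

Second, suppose that a monomial of degree $n$ has the symbol $\xi^dz^m$ with
$m\ne0$ and $1\le d\le nr$. Choose a monomial $M$ of degree $n$, with indices
at most $r$, whose symbol is $\xi^{d-1}z^m$. Then \emph{$D(M/m)$ is admissible
and has the symbol $\xi^dz^m$.}

For (a), let $G$ be the part of $N$ with $m=1$, and apply the two observations
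to $N-G$. For (b), note that $\cc{u_k}D^kN$ is admissible for $(n,r)=(4,2)$,
with $d\le2k+3\le7$. By \eqref{symbol} its symbol is
\[
 \xi^{2k}\nu(\xi)+\sum_{m,d}m^ka_{m,d}\,\xi^{d+2k}z^{m-1}.
\]
As $m-1\ne0$, the sum is the symbol of an admissible form $DH_k$, where $H_k$
has indices at most two. Therefore $\imagpart(\cc{u_k}D^kN)$ and
$-P|u_k|^2+\imagpart DH_k$ have the same symbol. This gives (b) with
$Q_k=-\realpart H_k$.
\end{proof}

For a function $v(t,x)$ we have
\begin{gather*}
 \pa_t|v|^2+\pa_x\imagpart(\cc vv_x)=2\imagpart(\cc v\op Lv),\\
 \imagpart(\cc vv_x)=\frac xt|v|^2-\frac1t\realpart(\cc v\op Jv).
\end{gather*}
Take $v=u_k$ with $k=0,1,2$, and put $\rho_k=|u_k|^2$. Then (b) gives
\begin{align}
 \pa_t\rho_k+\pa_x\Bigl(\frac xt\rho_k\Bigr)+2P\rho_k=\pa_x\Gamma_k+2R_k,
 \label{mass}
\end{align}
where $\Gamma_k=t^{-1}\realpart(\cc{u_k}\op Ju_k)+2Q_k$. For the solutions of
Lemma~\ref{lem_local} we have $u_k\in C_tH^1\cap C^1_tH^{-1}$ and
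$xu_k\in C_tL^2$. So \eqref{mass} holds in the sense of distributions, and its
fluxes are integrable in $x$.

\medskip
\noindent\underline{\bf Step 2:}\
Next we deduce the dispersive estimate from \eqref{mass}. Let $\gamma=1/32$.
In this step and the next, we assume that $u$ exists on $[1,T]$ and that
\begin{align}
 X(t):=\sum_{k=0}^3\|u_k(t)\|+\sum_{k=0}^2\|\op Ju_k(t)\|\le\eta\,t^\gamma,
 \qquad1\le t\le T,
 \label{boot}
\end{align}
for some $\eta\in(0,1]$. We claim that
\begin{align}
 \|u(t)\|_{H^2}+t^{1/2}\|u(t)\|_{W^{2,\infty}}\le C\eta,\qquad1\le t\le T.
 \label{disp}
\end{align}

Let $k\le2$. Integrating $\pa_x\rho_k=2t^{-1}\imagpart(\cc{u_k}\op Ju_k)$ gives
the rough bound $\|u_k\|_{L^\infty}\le t^{-1/2}X$. Since
$X^4\le\eta^4t^{1/8}$, it follows that
\begin{align}
 \begin{split}
 \|\pa_x\rho_k\|+\|\Gamma_k\|&\le Ct^{-3/2}(X^2+X^4)\le C\eta^2t^{-11/8},\\
 \|R_k\|_{L^1}&\le Ct^{-2}X^4\le C\eta^4t^{-15/8}.
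 \end{split}
 \label{errors}
\end{align}
Integrating \eqref{mass} over $\R$, we get
\begin{align}
 \frac d{dt}\|u_k\|^2+2\int_\R P|u_k|^2\,dx\le C\eta^4t^{-15/8},
 \label{total}
\end{align}
and hence $\|u(t)\|_{H^2}\le C\eta$.

Now fix $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. For
$\xi\in\R$, set
\[
 \mu(t)=\int_\R\rho_k(t,x)\sqrt t\,\chi(y)\,dx,\qquad y=\frac{x-t\xi}{\sqrt t}.
\]
The weight satisfies
$(\pa_t+\frac xt\pa_x)(\sqrt t\,\chi(y))=\frac12\pa_x(y\chi(y))$. We test
\eqref{mass} against this weight and discard $P\rho_k\ge0$. This gives
\[
 \mu'(t)\le\int_\R\Bigl(-\frac12y\chi(y)\,\pa_x\rho_k-\chi'(y)\Gamma_k
 +2\sqrt t\,\chi(y)R_k\Bigr)dx\le C\eta^2t^{-9/8},
\]
by \eqref{errors} and because $y\chi(y)$ and $\chi'(y)$ have $L^2_x$-norms
$Ct^{1/4}$. Since $\mu(1)\le C\eta^2$, we obtain $\mu(t)\le C\eta^2$. But
$\mu(t)/t$ is an average of $\rho_k(t,\cdot)$ over $|x-t\xi|\le\sqrt t$, so
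\[
 \rho_k(t,t\xi)\le\frac{\mu(t)}t+t^{1/4}\|\pa_x\rho_k\|\le\frac{C\eta^2}t.
\]
As $\xi$ is arbitrary, \eqref{disp} is proved.

\medskip
\noindent\underline{\bf Step 3:}\
We now improve \eqref{boot}, for small $\eta$, by energy estimates. We use the
scaling vector field
\[
 \op Z=x\pa_x+2t\pa_t=i\op JD-2it\op L,
\]
which satisfies $\op L\op Z=(\op Z+2)\op L$ and $\pa_x\op Z=(\op Z+1)\pa_x$. By
\eqref{disp} we have $\|N\|_{H^1}+\|F\|\le C\eta^3/t$. In particular,
\begin{align}
 \|\op Zu_j-i\op Ju_{j+1}\|=2t\|D^jN\|\le C\eta^3,\qquad j=0,1.
 \label{ZJ}
\end{align}
Thus $\|\op Zu(t)\|_{H^1}\le C\eta t^\gamma$. Since $X(1)\le C\eps$, we also
have $\|\op Zu(1)\|_{H^1}\le C(\eps+\eta^3)$.

Let $v$ be one of $\pa_x^ku$ $(k\le3)$, $\op Zu$, $\pa_x\op Zu$. By the Leibniz
rule, $\op Lv=q_1v_x+q_2\cc{v_x}+g$, where $q_1=\pa N/\pa u_x$,
$q_2=\pa N/\pa\cc{u_x}$ and
\[
 \|g\|\le C\|u\|_{W^{2,\infty}}^2\bigl(\|u\|_{H^3}+\|\op Zu\|_{H^1}\bigr)
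 \le C\eta^3t^{\gamma-1}.
\]
By \eqref{disp}, Lemma~\ref{lem_lin} applies with $\psi=u$ and
$B\le C\eta^2/t$. It yields $\|v(t)\|\le C(\eps+\eta^2)t^\gamma$. In view of
\eqref{ZJ}, the same bound holds for every term of $X$ other than $\|\op Ju\|$.

For this last term we use Lemma~\ref{lem_alg}~(a). Since
$\op JDF=\op L(2tF)-i(\op Z+2)F$, we have
\[
 \op L(\op Ju-2tF)=\op JG-i(\op Z+2)F+\Bigl(\frac xt-D\Bigr)(tR).
\]
Each of the three terms on the right has $L^2$-norm at most
$C\eta^3t^{\gamma-1}$. For the first, this follows from \eqref{disp} and
\[
 \op J(f_1f_2\cc{f_3})=(\op Jf_1)f_2\cc{f_3}+f_1(\op Jf_2)\cc{f_3}
 -f_1f_2\cc{\op Jf_3}.
\]
For the second, it follows from the Leibniz rule for $\op Z$. In the third,
$tR$ is a combination of products $(\op Ju_{j_1})^\pm u_{j_2}^\pm u_{j_3}^\pm$
with indices at most one. So it suffices to note that, for $j\le1$, we have
$\|\op Ju_j\|_{H^1}\le CX$ and, by \eqref{raise},
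\[
 \|(x/t)u_j\|_{L^\infty}\le\|u_{j+1}\|_{L^\infty}+Ct^{-1}\|\op Ju_j\|_{H^1}
 \le C\eta t^{-1/2}.
\]
Duhamel's formula and $\|tF\|\le C\eta^3$ now give
$\|\op Ju(t)\|\le C(\eps+\eta^3)t^\gamma$.

We have shown that \eqref{boot} implies $X(t)\le C_1(\eps+\eta^2)t^\gamma$,
with $C_1$ depending only on $N$. We may suppose that $X(1)\le C_1\eps$. Take
$\eta=4C_1\eps$. If $\eps$ is small, then $\eta^2\le\eps$, and so \eqref{boot}
implies the same bound with $\eta/2$ in place of $\eta$. By the continuity of
$X$ and Lemma~\ref{lem_local}, the solution is global, and \eqref{boot},
\eqref{disp} and \eqref{total} hold for all $t\ge1$ with $\eta=4C_1\eps$.

\medskip
\noindent\underline{\bf Final step:}\
It remains to use the dissipative term in \eqref{total}. Put
\[
 E(t)=\eps^{-2}\|u(t)\|^2,\qquad I(t)=\int_\R p(x/t)|u|^4\,dx.
\]
By \eqref{raise} we have $(x/t-\xi_0)u=u_1-\xi_0u+t^{-1}\op Ju$. Hence
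$\|(x/t-\xi_0)u\|\le C\eps$ and $I\le2\int P|u|^2dx+C\eps^4t^{-2}$. So
\eqref{total} with $k=0$ gives
\begin{align}
 E'\le-\eps^{-2}I+C\eps^2t^{-3/2}.
 \label{dE}
\end{align}

To bound $I$ from below, let $0<h\le1$. We split $\R$ into three sets, on which
$|x/t-\xi_0|$ is less than $h$, greater than $1/h$, or in between. The first
set has length $2ht$, so its contribution to $\|u\|^2$ is at most $C\eps^2h$ by
\eqref{disp}. The second contributes at most
$h^2\|(x/t-\xi_0)u\|^2\le C\eps^2h$. The integral of $1/p(x/t)$ over the third
is at most $2t/(c_0h)$ if $c_0>0$, and at most $2t/(c_1h)$ if $c_1>0$. Applying
the Cauchy--Schwarz inequality on the third set, we find
\begin{align}
 E\le C_2h+C\eps^{-2}(tI/h)^{1/2}.
 \label{split}
\end{align}
We enlarge $C_2$ so that $E\le C_2$ for all $t$, and choose $h=E/(2C_2)$. This
gives $I\ge c\,\eps^4E^3/t$, which is also true when $E=0$. Thus \eqref{dE}
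becomes
\[
 E'\le-\frac{c\,\eps^2}tE^3+C\eps^2t^{-3/2}.
\]

The last term is absorbed by passing to $Y=E+t^{-1/2}$. Indeed, if
$(C+c)\eps^2\le1/2$, then
\[
 Y'\le-\frac{c\,\eps^2}t\bigl(E^3+t^{-3/2}\bigr)\le-\frac{c\,\eps^2}{4t}Y^3,
\]
that is, $(Y^{-2})'\ge c\,\eps^2/(2t)$. Since $Y(1)\le2$, we conclude that
\[
 \|u(t)\|^2\le\eps^2Y(t)\le\eps^2\Bigl(\frac14+\frac c2\,\eps^2\log t\Bigr)^{-1/2},
 \qquad t\ge1.
\]
Returning to the original time variable replaces $\log t$ by $\log(t+1)$. As
$1+\eps^2\log(t+2)\le2(1+\eps^2\log(t+1))$ for $\eps\le1$,
Theorem~\ref{thm_main} follows. \qed

\begin{rmk}
In the strictly dissipative case $c_1>0$, the rate $(\log t)^{-3/8+\delta}$ is
noted in \cite[Remark~1.1]{LNSS}. The final step covers this too. For
$|x/t|\ge1/h\ge1$, two applications of \eqref{raise} give
$|u|\le h^2|u_2|+t^{-1}(|\op Ju|+|\op Ju_1|)$. On the remaining set we use
$p\ge c_1$. Then \eqref{split} is replaced by
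\[
 E\le C(h^4+t^{-1})+C\eps^{-2}(tI/h)^{1/2}.
\]
Taking $h^4$ to be a small multiple of $E$, we get
$E^{9/4}\le C(\eps^{-4}tI+t^{-1})$. The same function $Y$ therefore satisfies
$Y'\le-c\,\eps^2Y^{9/4}/t$, and so
$\|u(t)\|_{L^2}\le C\eps(1+\eps^2\log(t+2))^{-2/5}$.
\end{rmk}

\end{document}
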